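\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\er}{\mathbb R}
\newcommand{\en}{\mathbb N}
\DeclareMathOperator{\supp}{supp}

\title[Lyapunov's theorem without normality]{Lyapunov's convexity theorem for von Neumann algebras: Removing the normality assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Psi$ be a bounded linear map from the self-adjoint part of a $\sigma$-finite continuous von Neumann algebra into a Banach space with weak$^*$-separable dual. We prove that, if $\Psi$ is injective on no nonzero corner, then for each positive contraction $a$ there is a projection $p$ such that
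$$\Psi(p)=\Psi(a).$$
Thus the Lyapunov--Knowles theorem holds in these algebras without weak$^*$ continuity. We also characterize the finite-rank maps on an arbitrary von Neumann algebra which have this property in every corner, and the $\sigma$-finite algebras on which all singular maps with values in such spaces have it. In particular, every bounded finitely additive $\er^n$-valued measure on the projections of a continuous von Neumann algebra has convex range.
\end{abstract}

\maketitle

\section{Introduction}

In 1940, A.~Lyapunov proved that a non-atomic, countably additive measure with values in $\er^n$ has convex range \cite{Lya}. The proof found by J.~Lindenstrauss \cite{Lin} turned this into a statement on operator algebras: if $\Psi$ is a weak$^*$-continuous linear map from a non-atomic space $L^\infty(\mu)$ into $\er^n$, then for every $a$ with $0\le a\le1$ there is a projection $p$ satisfying
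\begin{equation}\label{eq:Lyap}
\Psi(p)=\Psi(a).
\end{equation}
The commutative theory was later extended in two directions. J.F.C.~Kingman and A.P.~Robertson \cite{KiRo} and G.~Knowles \cite{Kno} allowed infinite-dimensional ranges, and showed that the right substitute for non-atomicity is that $\Psi$ be injective on no nonzero corner. T.E.~Armstrong and K.~Prikry \cite{ArPr} kept the range finite-dimensional and replaced countable additivity with finite additivity.\smallskip

The theorem of Knowles was carried over to normal maps on von Neumann algebras by N.~Azarnia and J.D.M.~Wright \cite{AzWr}. A systematic study of \eqref{eq:Lyap} is the subject of the 1991 memoir of C.A.~Akemann and J.~Anderson \cite{AA}, continued in \cite{AW1,AW2}. The normal theory has found a number of applications, for instance to states of type $III$ factors \cite{KOS} and to Kadison's problem on orthonormal bases of unitaries \cite{HTZ}. For conditional expectations, \eqref{eq:Lyap} is known as the carpenter problem (see \cite{BhRa,BiCa}).\smallskip

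Akemann and Anderson discovered that there are also Lyapunov theorems at the opposite extreme. In \cite[Chapter 6]{AA} they solved \eqref{eq:Lyap} for \emph{singular} maps, even of infinite rank, on a large class of algebras which includes the factors of type $II_1$ (see also the discussion in \cite{BhRa}).\smallskip

Every bounded functional is the sum of a normal and a singular one, but the two halves of the theory cannot simply be added. The normal theorem is proved by taking an extreme point of $\{b:0\le b\le 1,\ \Psi(b)=\Psi(a)\}$, and in the presence of a singular functional this set need not be weak$^*$-compact. A singular map can be treated by dilating $a$ into a corner on which the map vanishes, and this destroys the values of the normal functionals. So the basic problem remained: \emph{does the non-commutative Lyapunov theorem hold for bounded maps which are neither normal nor singular?} We do not know of a place where it is recorded as a formal conjecture. However, to the best of our knowledge it was open even for maps of finite rank, and so was the singular case for finite algebras with infinite-dimensional center.\smallskip

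Our main result solves this problem. On continuous algebras, the condition of Kingman, Robertson and Knowles suffices with no continuity beyond boundedness.

\begin{thm}\label{T:main}
Let $M$ be a $\sigma$-finite continuous von Neumann algebra, $X$ a real Banach space with weak$^*$-separable dual, and $\Psi:M_\sa\to X$ a bounded linear map. The following assertions are equivalent.
\begin{enumerate}[$(i)$]
\item There is no nonzero projection $e\in M$ such that $\Psi$ is injective on $(eMe)_\sa$.
\item For every projection $e\in M$ and every $a\in M$ with $0\le a\le e$ there is a projection $p\le e$ with $\Psi(p)=\Psi(a)$.
\item For every projection $e\in M$ the set $\{\Psi(p): p\text{ a projection},\ p\le e\}$ is convex.
\end{enumerate}
\end{thm}

The assumption on $X$ is satisfied by all separable spaces and by their duals. Remark~\ref{R:sharp} explains why the hypotheses on $M$ and $X$ are needed. For maps of finite rank we get a characterization valid in every von Neumann algebra. It contains the normal theorem \cite[Theorem 2.5(1)]{AA} as well as the Armstrong--Prikry convexity theorem for abelian von Neumann algebras.

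\begin{thm}\label{T:finite}
Let $M$ be any von Neumann algebra and $\Psi:M_\sa\to\er^n$ a bounded linear map. Then each of the assertions $(ii)$ and $(iii)$ above is equivalent to the following one: for every abelian projection $e\in M$, the Radon measure which represents $\Psi$ on the spectrum of $eMe$ has no atoms. In particular, $(ii)$ and $(iii)$ always hold if $M$ is continuous.
\end{thm}

Finally, we determine the exact scope of the theorem for singular maps among $\sigma$-finite algebras.

\begin{thm}\label{T:singular}
For a $\sigma$-finite von Neumann algebra $M$ the following are equivalent.
\begin{enumerate}[$(a)$]
\item Whenever $\Psi$ is a singular map from $M_\sa$ into a real Banach space with weak$^*$-separable dual and $0\le a\le 1$, there is a projection $p\in M$ with $\Psi(p)=\Psi(a)$.
\item For each $n\in\en$ the summand of $M$ of type $I_n$ is finite-dimensional.
\end{enumerate}
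\end{thm}

In this last theorem we claim no novelty for factors or for properly infinite algebras (cf.\ \cite[Chapter 6]{AA}), although the proof below covers them.\smallskip

Subsections \ref{S:notation} and \ref{S:functionals} collect the background. In Section~\ref{sec:reduction} we reduce \eqref{eq:Lyap} to finding symmetries in the kernel of certain maps, and we outline the rest of the argument. Such symmetries are constructed in Section~\ref{sec:finite} for maps of finite rank, and in Sections \ref{sec:compression} and \ref{sec:types} in the setting of Theorem~\ref{T:main}. Section~\ref{sec:matrices} treats the one additional summand needed for Theorem~\ref{T:singular}. The three theorems are deduced in Section~\ref{sec:proofs}.

\subsection{Notation and standard facts}\label{S:notation}

Let $M$ be a von Neumann algebra and $M_\sa$ its self-adjoint part. For a projection $e\in M$ we put $[0,e]=\{a\in M:0\le a\le e\}$, and we call $eMe$ a \emph{corner} of $M$. A \emph{symmetry of $e$} is an element $s\in M_\sa$ with $s^2=e$. For $x\in M_\sa$ we denote by $\chi_A(x)$ its spectral projections and by $\supp x$ its support. The algebra $M$ is \emph{continuous} if it has no nonzero abelian projection. Such an algebra is the direct sum of an algebra of type $II_1$ and a properly infinite one, and all its corners are continuous.\smallskip

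The following facts can be found in \cite[Chapter V]{Tak} and \cite[Chapters 6 and 8]{KR}. A properly infinite projection is the sum of any prescribed finite or countably infinite number of orthogonal projections equivalent to it. If $M$ is of type $II_1$, every projection is the sum of $m$ orthogonal equivalent projections, for any $m\in\en$. In this case we write $T$ for the center-valued trace. It is normal and faithful, and for projections we have
$$e\precsim f\iff T(e)\le T(f),\qquad T\Big(\bigvee_j e_j\Big)\le\sum_jT(e_j).$$
Each central element between $0$ and $T(f)$ equals $T(e)$ for some projection $e\le f$. If $T_N$ is the center-valued trace of a corner $N$, then $T\circ T_N=T$ on $N$ by Dixmier's approximation theorem.\smallskip

We shall also use the familiar dilation of a positive contraction to a projection.

\begin{lemma}\label{L:dilation}
Let $f,h\in M$ be orthogonal projections with $f\precsim h$, and let $b\in[0,f]$. Then there is a projection $p\le f+h$ with $fpf=b$.
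\end{lemma}

\begin{proof}
Take $v$ with $v^*v=f$ and $vv^*\le h$, and put $w=b^{1/2}+v(f-b)^{1/2}$. Then $w^*w=f$ and $fw=b^{1/2}$, so $p=ww^*$ works.
\end{proof}

\subsection{Normal and singular functionals}\label{S:functionals}

By a \emph{functional} we mean a bounded hermitian linear functional on $M$, which is the same as a bounded real functional on $M_\sa$. We identify it with its normal extension to $M^{**}$. There is a central projection $z_{\mathrm{nor}}\in M^{**}$ such that $\varphi$ is normal exactly when $\varphi=\varphi(z_{\mathrm{nor}}\,\cdot)$. The functional $\varphi$ is called \emph{singular} if $\varphi(z_{\mathrm{nor}}\,\cdot)=0$ (see \cite[Section III.2]{Tak}). A bounded linear map $\Psi:M_\sa\to X$ is singular if $x^*\circ\Psi$ is singular for each $x^*\in X^*$.\smallskip

By Takesaki's criterion \cite[Theorem III.3.8]{Tak}, a positive functional $\omega$ is singular if and only if every nonzero projection majorizes a nonzero projection $f$ with $\omega(f)=0$. By maximality, if $M$ is $\sigma$-finite and $\omega$ is positive and singular, then
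\begin{equation}\label{eq:null}
\text{each projection is an orthogonal sum $\textstyle\sum_{l=1}^\infty f_l$ with $\omega(f_l)=0$ for all $l$.}
\end{equation}

We say that $\varphi$ is \emph{dominated} by a positive functional $\omega$ if $-C\omega\le\varphi\le C\omega$ for some $C>0$. All members of a sequence $(\varphi_k)$ are dominated by
$$\omega=\sum_k2^{-k}(1+\norm{\varphi_k})^{-1}\abs{\varphi_k},$$
and this $\omega$ is singular if every $\varphi_k$ is. Together with Takesaki's criterion, this shows that the restriction of a singular functional to a corner is singular. The Cauchy--Schwarz inequality, applied to $\omega$ and to $\varphi+C\omega$, gives
\begin{equation}\label{eq:CS}
\varphi(hx)=\varphi(xh)=0\qquad(x\in M)
\end{equation}
whenever $\varphi$ is dominated by $\omega$ and $h$ is a projection with $\omega(h)=0$.

\begin{lemma}\label{L:vanish}
Let $\omega$ be a positive functional and $(f_l)$ an orthogonal sequence of projections with sum $f$. Assume that $\omega(1-f)=0$ and $\omega(f_l)=0$ for all $l$. If $x\in M$ satisfies $f_lxf_{l'}=0$ for $l\ne l'$ and $\norm{f_lxf_l}\to0$, then $\varphi(x)=0$ for each $\varphi$ dominated by $\omega$.
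\end{lemma}

\begin{proof}
The series $fxf=\sum_lf_lxf_l$ converges in norm. Hence, by \eqref{eq:CS}, we have $\varphi(x)=\varphi(fxf)=\sum_l\varphi(f_lxf_l)=0$.
\end{proof}

\section{Reduction to symmetries}\label{sec:reduction}

Let us call a real subspace $W\subset M_\sa$ \emph{rich} if it is weak$^*$-closed and $W\cap eMe\ne\{0\}$ for every nonzero projection $e$. In this case $W\cap eMe$ is rich in $eMe$. The normal theory is summarized in the next lemma, which we prove by the argument of Lindenstrauss.

\begin{lemma}[cf.\ \cite{Lin,AzWr,AA}]\label{L:normal}
Let $W$ be rich, $e$ a projection and $a\in[0,e]$. Then there is a projection $p\le e$ with $p-a\in W$. In particular, $W$ contains a symmetry of $e$.
\end{lemma}

\begin{proof}
Let $p$ be an extreme point of the weak$^*$-compact convex set $[0,e]\cap(a+W)$. If $p$ is not a projection, then $g=\chi_{[\delta,1-\delta]}(p)\neq0$ for some $\delta>0$. For a nonzero $x\in W\cap gMg$ with $\norm x\le\delta$, both $p+x$ and $p-x$ lie in that set, a contradiction. For the last assertion take $a=e/2$ and consider $2p-e$.
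\end{proof}

Theorem~\ref{T:main} will follow once we know that countably many singular constraints may be added to this lemma.

\begin{thm}\label{T:core}
Let $M$ be a $\sigma$-finite continuous von Neumann algebra, $W\subset M_\sa$ a rich subspace and $(\varphi_k)$ a sequence of singular functionals. For every projection $e$ and every $a\in[0,e]$ there is a projection $p\le e$ such that $p-a\in W$ and $\varphi_k(p)=\varphi_k(a)$ for all $k$.
\end{thm}

Its proof is completed in Section~\ref{sec:proofs}. The first step is the following substitute for the Krein--Milman theorem, which shows that it is enough to find weighted symmetries. The idea of trapping the solution between two monotone sequences comes from the finitely additive commutative theory (cf.\ \cite{ArPr}). The weights are there because the symmetries need not commute with $a$.

\begin{prop}\label{P:reduction}
Let $M$ be any von Neumann algebra, $W\subset M_\sa$ a rich subspace, $(\varphi_k)$ a finite or infinite sequence of functionals, and $V=W\cap\bigcap_k\ker\varphi_k$. Suppose that for every projection $g$ and every positive invertible element $c$ of $gMg$ there is a symmetry $s$ of $g$ with $csc\in V$. Then for every projection $e$ and every $a\in[0,e]$ there is a projection $p\le e$ with $p-a\in V$.
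\end{prop}

\begin{proof}
Fix a positive functional $\omega$ and constants $C_k$ with $-C_k\omega\le\varphi_k\le C_k\omega$.\smallskip

\emph{Step 1. If $0\le b\le\frac12$ and $u=\supp b$, then there is $d\in[0,u]$ with $d-b\in V$ and $\omega(\supp d)\le\frac34\omega(u)$.}

For $n\ge0$ put $t_n=\frac12(\frac23)^n$, $g_n=\chi_{(t_{n+1},t_n]}(b)$ and $c_n=(bg_n)^{1/2}$. Choose a symmetry $s_n$ of $g_n$ with $c_ns_nc_n\in V$. Consider the projections $f_n^\pm=\frac12(g_n\pm s_n)$ and the elements
$$b_n^\pm=2c_nf_n^\pm c_n=bg_n\pm c_ns_nc_n\in g_nMg_n.$$
The nonzero spectrum of $c_nf_n^\pm c_n$ is that of $f_n^\pm c_n^2f_n^\pm$, so it lies in $[t_{n+1},t_n]$. Therefore $2t_{n+1}\supp b_n^\pm\le b_n^\pm\le 2t_ng_n$, and
$$\supp b_n^++\supp b_n^-\le\frac{b_n^++b_n^-}{2t_{n+1}}=\frac{bg_n}{t_{n+1}}\le\frac32g_n.$$
The series $b^\pm=\sum_nb_n^\pm$ converge in norm and $V$ is norm-closed. Hence $b^\pm\in[0,u]$ and $b^\pm-b\in V$. Moreover $\supp b^++\supp b^-\le\frac32u$, so one of $b^+$ and $b^-$ serves as $d$.\smallskip

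\emph{Step 2. Let $b\in[0,1]$, $q=\chi_{\{1\}}(b)$ and $u=\chi_{(0,1)}(b)$. Then there is $b'$ with $q\le b'\le q+u$, $b'-b\in V$ and $\omega(\chi_{(0,1)}(b'))\le\frac34\omega(u)$.}

Put $u_1=\chi_{(0,1/2]}(b)$ and $u_2=\chi_{(1/2,1)}(b)$. Step 1, applied to $bu_1$ and to $(1-b)u_2$, gives $d_1\in[0,u_1]$ and $d_2\in[0,u_2]$. The element $b'=q+d_1+(u_2-d_2)$ has the required properties, because $\chi_{(0,1)}(b')\le\supp d_1+\supp d_2$.\smallskip

\emph{Step 3.} Start from $a_0=a$ and let $a_{n+1}=a_n'$ be given by Step 2. Put $p_n=\chi_{\{1\}}(a_n)$ and $r_n=\supp a_n$. Then $a_n-a\in V$,
$$p_n\le p_{n+1}\le a_{n+1}\le r_{n+1}\le r_n\le e,\qquad\text{and}\qquad\omega(r_n-p_n)\to0.$$
Let $p_\infty=\sup p_n$ and $r_\infty=\inf r_n$, and let $b$ be a weak$^*$ cluster point of $(a_n)$. Then $p_\infty\le b\le r_\infty$ and $b-a\in W$. Applying Lemma~\ref{L:normal} to $b-p_\infty\in[0,r_\infty-p_\infty]$, we get a projection $p$ with $p_\infty\le p\le r_\infty$ and $p-a\in W$. Both $p-p_n$ and $a_n-p_n$ belong to $[0,r_n-p_n]$, so
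$$\abs{\varphi_k(p-a)}=\abs{\varphi_k(p-a_n)}\le2C_k\,\omega(r_n-p_n)$$
for all $n$. Thus $p-a\in V$.
\end{proof}

The weights do not affect the hypotheses of Theorem~\ref{T:core}.

\begin{lemma}\label{L:weights}
Let $g$ be a projection and $c$ a positive invertible element of $gMg$. If $W$ is rich in $M$, then $W_c=\{x\in(gMg)_\sa:cxc\in W\}$ is rich in $gMg$. If $\varphi$ is a singular functional on $M$, then $x\mapsto\varphi(cxc)$ is singular on $gMg$.
\end{lemma}

\begin{proof}
Clearly $W_c$ is weak$^*$-closed. Let $f\le g$ be a nonzero projection and let $cf=v\abs{cf}$ be the polar decomposition. Since $\abs{cf}=(fc^2f)^{1/2}$ is invertible in $fMf$, the map $x\mapsto cxc=v\abs{cf}x\abs{cf}v^*$ is a bijection of $(fMf)_\sa$ onto $(vv^*Mvv^*)_\sa$. So $W_c\cap fMf\ne\{0\}$. The functional $\varphi(c\cdot c)$ is singular on $M$ because $z_{\mathrm{nor}}$ is central, and hence it is singular on $gMg$.
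\end{proof}

It remains to find a symmetry of $1$ in $W$ which is annihilated by all the $\varphi_k$. Lemma~\ref{L:vanish} suggests looking for symmetries in $W$ whose compression to a given corner is small in \emph{norm}. Richness gives no direct control of this kind, and Section~\ref{sec:compression} is devoted to obtaining it. That suffices for properly infinite algebras. In type $II_1$, a part of the functionals may be carried by a singular trace, and this part is removed by an orthogonality argument.

\section{Finitely many non-atomic functionals}\label{sec:finite}

We first deal with maps of finite rank, where symmetries are easier to find. Here $M$ is an arbitrary von Neumann algebra. We call a functional $\varphi$ \emph{non-atomic} if, for every abelian projection $e\in M$, the Radon measure representing $\varphi$ on the spectrum of $eMe$ has no atoms.

\begin{lemma}\label{L:nonatomic}
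There is a central projection $z\in M^{**}$ such that a functional is non-atomic if and only if it vanishes on $zM^{**}$. Consequently, if $\varphi$ is non-atomic, then so are $\abs\varphi$ and $\varphi(c\cdot c)$ for each $c\in M_\sa$.
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the set of those minimal projections of $M^{**}$ which are majorized by an abelian projection of $M$. For abelian $e$, the minimal projections of $eM^{**}e=(eMe)^{**}$ correspond to the points of the spectrum of $eMe$. So $\varphi$ is non-atomic if and only if it vanishes on $\mathcal Q$.

Let $q\in\mathcal Q$ and let $z_q$ be its central support. Then $z_qM^{**}$ is a factor $B(H)$, the algebra $M$ acts irreducibly on $H$, and $q$ has rank one. By Kadison's transitivity theorem \cite[Theorem 5.4.5]{KR}, every rank-one projection of $B(H)$ has the form $uqu^*$ with a unitary $u\in M$, and thus belongs to $\mathcal Q$. Hence a non-atomic functional vanishes on $z_qM^{**}$. So $z=\sup_{q\in\mathcal Q}z_q$ has the required property.
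\end{proof}

\begin{lemma}\label{L:split}
Let $\omega$ be a positive non-atomic functional, $e$ a projection and $\varepsilon>0$. Then $e$ is a finite orthogonal sum of projections $e_i$ with $\omega(e_i)<\varepsilon$.
\end{lemma}

\begin{proof}
Choose $m$ with $\omega(e)<m\varepsilon$. There is an orthogonal decomposition
$$e=f_1+\dots+f_m+g_1+\dots+g_m$$
in which the $f_i$ are mutually equivalent and the $g_i$ are abelian (any of them may be zero). Indeed, in the properly infinite and type $II_1$ summands of $eMe$ no $g_i$ is needed. The unit of the summand of type $I_k$ is a sum of $k$ equivalent abelian projections, and we divide $k$ by $m$ with remainder. These decompositions can be added, as a sum of centrally orthogonal abelian projections is abelian.

If $f=\sum f_i\neq0$, then $f$ is the unit of a copy of the matrix algebra $M_m$. Take the discrete Fourier transform of an orthonormal eigenbasis of the density matrix of $\omega|_{M_m}$. The corresponding minimal projections of $M_m$ have sum $f$, and $\omega$ equals $\omega(f)/m<\varepsilon$ on each of them.

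Finally, the spectrum of $g_iMg_i$ is compact and zero-dimensional, and each of its points has a clopen neighbourhood of measure less than $\varepsilon$. This gives the required partition of $g_i$.
\end{proof}

We recall the Hobby--Rice theorem \cite{HoRi}. It says that for real integrable functions $F_1,\dots,F_n$ on $[0,\alpha]$ there are $0=t_0\le t_1\le\dots\le t_{n+1}=\alpha$ such that $\sum_{i=0}^n(-1)^i\int_{t_i}^{t_{i+1}}F_k=0$ for all $k$.

\begin{prop}\label{P:finite}
Let $\varphi_1,\dots,\varphi_n$ be non-atomic functionals and $e$ a projection. Then there is a symmetry $s$ of $e$ with $\varphi_k(s)=0$ for all $k$.
\end{prop}

\begin{proof}
The functional $\omega=\sum_k\abs{\varphi_k}$ is non-atomic by Lemma~\ref{L:nonatomic}. Put $\alpha=\omega(e)$. If $\alpha=0$, take $s=e$. Otherwise, repeated use of Lemma~\ref{L:split} yields a totally ordered set $\mathcal C$ of subprojections of $e$ such that $\omega(\mathcal C)$ is dense in $[0,\alpha]$. Put $e_0=0$, $e_\alpha=e$ and
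$$e_t=\sup\{f\in\mathcal C:\omega(f)<t\}\qquad(0<t<\alpha).$$
For $f\in\mathcal C$ we have $f\le e_t$ if $\omega(f)<t$, and $f\ge e_t$ if $\omega(f)>t$. So $(e_t)$ is an increasing family with $\omega(e_t)=t$, and the functions $t\mapsto\varphi_k(e_t)$ are Lipschitz. Apply the Hobby--Rice theorem to their derivatives, and let $s=\sum_{i=0}^n(-1)^i(e_{t_{i+1}}-e_{t_i})$.
\end{proof}

\section{Symmetries with a small compression}\label{sec:compression}

We now show that a rich subspace contains a symmetry $s$ of $1$ with $\norm{fsf}$ small, provided that $1-f$ is large compared with $f$. The compression $fsf$ will be built from averages of symmetries. We can choose only their signs, so we stop adding them wherever the partial sum becomes too large. The stopping projections are a simple case of those of Cuculescu \cite{Cuc}.\smallskip

Let $N$ be a von Neumann algebra and $L>0$. Given $x_1,\dots,x_m\in N_\sa$, we write
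$$y_0=0,\qquad y_i=x_1+\dots+x_i,\qquad q_i=\chi_{[-L,L]}(y_i).$$
We call the sequence \emph{$L$-stopped} if $\norm{x_i}\le1$ and $x_i\in q_{i-1}Nq_{i-1}$ for each $i$.

\begin{lemma}\label{L:stopped}
For an $L$-stopped sequence we have
$$1=q_0\ge q_1\ge\dots\ge q_m,\qquad\norm{y_m}\le L+1,\qquad 1-q_m\le L^{-2}y_m^2.$$
If, in addition, $\rho$ is a positive functional with $\rho(y_{i-1}x_i+x_iy_{i-1})\le0$ for all $i$, then $\rho(1-q_m)\le mL^{-2}\rho(1)$.
\end{lemma}

\begin{proof}
The element $y_i$ is the direct sum of the blocks $y_{i-1}(1-q_{i-1})$ and $y_{i-1}q_{i-1}+x_i$. The spectral measure of the first block vanishes on $[-L,L]$, so $q_i\le q_{i-1}$. The second block has norm at most $L+1$, so $\norm{y_i}\le L+1$ by induction. The third inequality follows from the functional calculus. Under the additional assumption we have $\rho(y_i^2)\le\rho(y_{i-1}^2)+\rho(1)$, and hence $\rho(y_m^2)\le m\rho(1)$.
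\end{proof}

When the $x_i$ are chosen one after another, the additional assumption can always be met by changing the sign of $x_i$. In type $II_1$ we need a similar estimate for the center-valued trace. A change of sign is then not enough, since a rich subspace need not be a module over the center.

\begin{lemma}\label{L:center}
Let $N$ be a $\sigma$-finite algebra of type $II_1$ with center-valued trace $T$. Let $W\subset N_\sa$ be rich, $e\in N$ a projection, $a\in N_\sa$ and $\varepsilon>0$. Then $W$ contains a symmetry $v$ of $e$ with $\norm{T(av)}\le\varepsilon$.
\end{lemma}

\begin{proof}
Let $\tau$ be a faithful normal tracial state on $N$. We may assume that $\norm a\le1$ and $e\neq0$. It is enough to find a projection $e'\le e$ with $\tau(e-e')\le\frac12\tau(e)$ and a symmetry $v\in W$ of $e'$ with $\norm{T(av)}\le\varepsilon$. Indeed, we can then use this for $e$ and $\varepsilon/2$, next for $e-e'$ and $\varepsilon/4$, and so on. The strong sum of the resulting symmetries works, because $W$ is weak$^*$-closed and $T$ is normal.

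Let $m\in\en$ and $L=m^{3/4}$, and split $e$ into equivalent projections $e_1,\dots,e_m$. We construct an $L$-stopped sequence in the center of $N$. Given $x_1,\dots,x_{i-1}$, use Lemma~\ref{L:normal} to choose a symmetry $v_i\in W$ of $q_{i-1}e_i$, and put $x_i=mT(av_i)$. Write $v_i=f^+-f^-$ with orthogonal projections $f^\pm$. Then $T(av_i)=T(f^+af^+)-T(f^-af^-)$ is self-adjoint and lies between $-T(q_{i-1}e_i)$ and $T(q_{i-1}e_i)$. So $-q_{i-1}\le x_i\le q_{i-1}$. Replacing $v_i$ with $-v_i$ if necessary, we also have $\tau(y_{i-1}x_i)\le0$.

Now $v=\sum_iv_i\in W$ is a symmetry of $e'=\sum_iq_{i-1}e_i\ge q_me$. By Lemma~\ref{L:stopped},
$$\tau(e-e')\le\tau(1-q_m)\le m^{-1/2},\qquad\norm{T(av)}=\frac{\norm{y_m}}m\le\frac{m^{3/4}+1}m.$$
It remains to take $m$ large.
\end{proof}

The next lemma produces a symmetry with a small compression to $f$, whose support covers most of $f$.

\begin{lemma}\label{L:round}
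Let $W\subset M_\sa$ be rich and $k\in\en$. Let $g$ be the sum of $k^2$ orthogonal equivalent projections, one of which is $f$. Then there are projections $q\le f$ and $e$ with $q\le e\le g$, and a symmetry $s\in W$ of $e$, such that $\norm{fsf}\le5/k$. Moreover, we can arrange either one of the following conditions:
\begin{enumerate}[$(a)$]
\item $\rho(f-q)\le\frac18\rho(f)$, where $\rho$ is a given positive functional on $fMf$;
\item $T(f-q)\le\frac18T(f)$, provided that $M$ is $\sigma$-finite and of type $II_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $f\ne0$. Put $m=k^2$, $L=4k$ and $N=fMf$. Identify $gMg$ with $M_m\otimes N$ in such a way that $x\in N$ corresponds to $E\otimes x$, where $E$ is the first diagonal matrix unit. Let $P_1,\dots,P_m\in M_m$ be the projections onto the vectors of the Fourier basis, so that $\sum P_i=1$ and $EP_iE=\frac1mE$. Since $P_i$ has rank one, the subspace $W_i=\{x\in N_\sa:P_i\otimes x\in W\}$ is rich in $N$.

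By Lemma~\ref{L:normal} we can choose successively an $L$-stopped sequence in $N$ such that $x_i\in W_i$ is a symmetry of $q_{i-1}$. Put
$$s=\sum_{i=1}^mP_i\otimes x_i,\qquad e=\sum_{i=1}^mP_i\otimes q_{i-1},\qquad q=q_m.$$
Then $s\in W$ is a symmetry of $e$, and $e\ge1\otimes q_m\ge E\otimes q_m$, that is, $e\ge q$. Further, $fsf=y_m/m$, so $\norm{fsf}\le(4k+1)/k^2\le5/k$.

To get $(a)$, choose the signs of the $x_i$ as in the last part of Lemma~\ref{L:stopped}, and note that $mL^{-2}=\frac1{16}$.

To get $(b)$, choose $x_i$ by Lemma~\ref{L:center} so that $\norm{T_N(y_{i-1}x_i)}\le\frac12$. Then $T_N(y_i^2)\le T_N(y_{i-1}^2)+2f$, and hence
$$T(f-q)\le L^{-2}T(y_m^2)=L^{-2}T(T_N(y_m^2))\le2mL^{-2}T(f)=\tfrac18T(f).$$
\end{proof}

We repeat this construction on the part of $f$ which is not yet covered, each time using a new part of $1-f$.

\begin{prop}\label{P:compression}
Let $M$ be $\sigma$-finite, $W\subset M_\sa$ rich, $f\in M$ a projection and $k\in\en$. Assume one of the following conditions:
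\begin{enumerate}[$(a)$]
\item $1-f$ is properly infinite and $f\precsim1-f$;
\item $M$ is of type $II_1$ and $1-f$ majorizes $8k^2$ orthogonal projections equivalent to $f$.
\end{enumerate}
Then $W$ contains a symmetry $s$ of $1$ with $\norm{fsf}\le5/k$.
\end{prop}

\begin{proof}
Put $k_n=2^nk$ for $n\geq1$. Choose orthogonal projections $h_n\le1-f$ as follows. In case $(a)$ let $h_n\sim1-f$, and fix a faithful normal state $\rho$ on $M$. In case $(b)$ we have $8k^2T(f)\le T(1-f)$, so we can arrange that
$$T(h_n)=8k^22^{-n}T(f)=k_n^2\,8^{1-n}T(f).$$

We construct orthogonal projections $e_n\le f+h_1+\dots+h_n$ and symmetries $s_n\in W$ of $e_n$ with $\norm{fs_nf}\le5/k_n$. Write $d_n=1-\sum_{j<n}e_j$, and let $f_n$ be the range projection of $d_nf$. Along the way we keep the estimate
\begin{equation}\label{eq:invariant}
\rho(fd_nf)\le8^{1-n}\ \text{ in case }(a),\qquad T(f_n)\le8^{1-n}T(f)\ \text{ in case }(b),
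\end{equation}
which is trivial for $n=1$.

Suppose that $e_j,s_j$ have been chosen for $j<n$ and that \eqref{eq:invariant} holds. We have $f_n\precsim f$, $f_n\le d_n$ and $f_n\le f+h_1+\dots+h_{n-1}$. So $h_n$ is orthogonal to $f_n$ and $f_n+h_n\le d_n$. Note also that
\begin{equation}\label{eq:range}
d_nf=f_nd_nf=f_nf.
\end{equation}
In both cases $h_n$ majorizes $k_n^2$ orthogonal projections equivalent to $f_n$. Thus Lemma~\ref{L:round} applies to $f_n$, $k_n$ and some $g\le f_n+h_n$. In case $(a)$ we use it with the functional $x\mapsto\rho(fxf)$. We obtain projections $q\le f_n$ and $e_n$ with $q\le e_n\le f_n+h_n$, and a symmetry $s_n\in W$ of $e_n$. Since $s_n=d_ns_nd_n$, \eqref{eq:range} gives
$$\norm{fs_nf}=\norm{ff_ns_nf_nf}\le5/k_n.$$
As $d_{n+1}q=0$, it also gives $d_{n+1}f=d_{n+1}(f_n-q)f$. Therefore
$$fd_{n+1}f\le f(f_n-q)f\qquad\text{and}\qquad f_{n+1}\precsim f_n-q.$$
In case $(a)$ it follows that $\rho(fd_{n+1}f)\le\frac18\rho(ff_nf)=\frac18\rho(fd_nf)$. In case $(b)$ it follows that $T(f_{n+1})\le\frac18T(f_n)$. The induction is complete.

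Let $d=1-\sum_ne_n$. By \eqref{eq:invariant} we have $\rho(fdf)=0$ in case $(a)$, while in case $(b)$ we have $T(fdf)\le T(ff_nf)\le T(f_n)\to0$. So $df=0$. Take a symmetry $s_0\in W$ of $d$ and put $s=\sum_{n\ge0}s_n$. This is a symmetry of $1$, it belongs to $W$, and $\norm{fsf}\le\sum_{n\ge1}5/k_n=5/k$.
\end{proof}

\section{Properly infinite algebras and algebras of type $II_1$}\label{sec:types}

We are ready to construct symmetries annihilated by a sequence of singular functionals. Both here and in the next section we exhibit uncountably many candidates and show that only countably many of them can fail. The device goes back to Whitley's proof of Phillips' theorem \cite{Whi}. It rests on the observation that, for distinct $t,t'\in(0,1]$, the numbers $\lceil nt\rceil,\lceil nt'\rceil\in\{1,\dots,n\}$ differ for all large $n$.

\begin{lemma}\label{L:large null}
Let $M$ be $\sigma$-finite and properly infinite, and let $\omega$ be a positive singular functional. Then there is a projection $h\sim1$ with $\omega(h)=0$.
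\end{lemma}

\begin{proof}
Let $(v_j)$ be a sequence of isometries in $M$ with orthogonal ranges. Apply \eqref{eq:null} to the singular functional $\sum_j2^{-j}\omega(v_j\cdot v_j^*)$. We get orthogonal projections $e_n$ with sum $1$ such that $\omega$ vanishes on all the projections $e_{j,n}=v_je_nv_j^*$. These projections are mutually orthogonal, so $h_t=\sum_ne_{\lceil nt\rceil,n}$ is equivalent to $1$ for each $t\in(0,1]$.

Finitely many of the $h_t$ become orthogonal after finitely many summands are removed from each. So $\sum_{t\in S}\omega(h_t)\le\omega(1)$ for every finite set $S$, and hence $\omega(h_t)=0$ for all but countably many $t$.
\end{proof}

\begin{prop}\label{P:infinite}
Let $M$ be $\sigma$-finite and properly infinite, $W\subset M_\sa$ rich and $(\varphi_k)$ a sequence of singular functionals. Then $W$ contains a symmetry $s$ of $1$ with $\varphi_k(s)=0$ for all $k$.
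\end{prop}

\begin{proof}
Let $\omega$ be a positive singular functional dominating all $\varphi_k$, and take $h$ from Lemma~\ref{L:large null}. Write $h=\sum_lh_l$ with $h_l\sim1$ and, by \eqref{eq:null}, $1-h=\sum_lf_l$ with $\omega(f_l)=0$. Proposition~\ref{P:compression}$(a)$, used in the corner given by $f_l+h_l$, provides a symmetry $s_l\in W$ of $f_l+h_l$ with $\norm{f_ls_lf_l}\le5/l$. By Lemma~\ref{L:vanish}, $s=\sum_ls_l$ works.
\end{proof}

In type $II_1$ we first split a singular functional into two parts. One is carried by a singular trace, and the other by projections of uniformly small center-valued trace.

\begin{lemma}\label{L:decomposition}
Let $M$ be $\sigma$-finite of type $II_1$ with center $Z$, and let $\omega$ be a positive singular functional. Let $\mu$ be the singular part of $\omega|_Z$, let $\tau=\mu\circ T$, and let $z\in M^{**}$ be the support of $\tau$. Then $z$ is central. Moreover, for each $\varepsilon>0$ there is a projection $r\in M$ such that the functional $\omega''=\omega((1-z)\,\cdot)$ satisfies
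$$\omega''(1-r)\le2\varepsilon,\qquad\text{while}\qquad T(r)\le\varepsilon.$$
\end{lemma}

\begin{proof}
The projection $z$ is central because $\tau$ is tracial. The functional $\omega\circ T$ is the sum of $\tau$ and a normal functional. So it vanishes at the projection $(1-z)(1-z_{\mathrm{nor}})$, whereas $\omega''$ vanishes at the complement of this projection. By Kaplansky's density theorem there is $x\in M$ with $0\le x\le1$, $\omega(T(x))\le\varepsilon^2/2$ and $\omega''(1-x)\le\varepsilon/2$.

The projection $g=\chi_{[1/2,1]}(x)$ satisfies $\omega(T(g))\le\varepsilon^2$ and $\omega''(1-g)\le\varepsilon$. For the central projection $w=\chi_{[0,\varepsilon]}(T(g))$ we have
$$\omega''(1-w)\le\omega(1-w)\le\varepsilon^{-1}\omega(T(g))\le\varepsilon.$$
Thus $r=wg$ has the required properties.
\end{proof}

\begin{prop}\label{P:II1}
Let $M$ be $\sigma$-finite of type $II_1$, $W\subset M_\sa$ rich and $(\varphi_k)$ a sequence of singular functionals. Then $W$ contains a symmetry $s$ of $1$ with $\varphi_k(s)=0$ for all $k$.
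\end{prop}

\begin{proof}
Let $\omega$ be a positive singular functional dominating all $\varphi_k$, and keep the notation of Lemma~\ref{L:decomposition}. Put $\varphi_k'=\varphi_k(z\,\cdot)$ and $\varphi_k''=\varphi_k-\varphi_k'$. Then $\varphi_k''$ is dominated by $\omega''$. By \eqref{eq:null}, applied in $Z$, there are orthogonal central projections $z_n\in M$ $(n\in\en)$ with sum $1$ and $\mu(z_n)=0$.\smallskip

Choose $\varepsilon_j>0$ so that the numbers $\delta_l=\sum_{j\ge l}\varepsilon_j$ satisfy $\sum_{l\ge1}9l^2\delta_l\le1$. Let $r_j'$ be given by Lemma~\ref{L:decomposition} for $\varepsilon_j$, and put $r_l=\bigvee_{j\ge l}r_j'$. Then $T(r_l)\le\delta_l$ and $\omega''(1-r_l)=0$. In particular $r_l$ decreases to $0$. The projections $f_l=r_l-r_{l+1}$ therefore have sum $r_1$, and $\omega''(f_l)=0$.

Since $T(r_1)+\sum_l8l^2T(f_l)\le1$, there are orthogonal projections $h_l\le1-r_1$ with $T(h_l)=8l^2T(f_l)$ for $l\ge1$. Put also $f_0=0$ and $h_0=1-r_1-\sum_{l\ge1}h_l$.\smallskip

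For $n\ge1$ and $l\ge0$, split $z_nf_l$ into $2^n$ equivalent projections $f_{n,l,\theta}$, and split $z_nh_l$ into $2^n$ equivalent projections $h_{n,l,\theta}$, where $\theta\in\{-1,1\}^n$. The projections $g_{n,l,\theta}=f_{n,l,\theta}+h_{n,l,\theta}$ are orthogonal with sum $1$, and $T(g_{n,l,\theta})$ does not depend on $\theta$.

For $l\ge1$, the projection $h_{n,l,\theta}$ is a sum of $8l^2$ orthogonal projections equivalent to $f_{n,l,\theta}$. So Proposition~\ref{P:compression}$(b)$, used in the corner given by $g_{n,l,\theta}$, provides a symmetry $s_{n,l,\theta}\in W$ of $g_{n,l,\theta}$ with
$$\norm{f_{n,l,\theta}\,s_{n,l,\theta}\,f_{n,l,\theta}}\le5/l.$$
For $l=0$ let $s_{n,0,\theta}\in W$ be any symmetry of $g_{n,0,\theta}$. For $t\in(0,1]$ define
$$s_t=\sum_{n,l,\theta}\theta(\lceil nt\rceil)\,s_{n,l,\theta}.$$
Each $s_t$ is a symmetry of $1$ belonging to $W$. We have $f_ls_tf_{l'}=0$ for $l\ne l'$, and $\norm{f_ls_tf_l}\le5/l$ for $l\ge1$. By Lemma~\ref{L:vanish}, $\varphi_k''(s_t)=0$ for all $k$ and $t$.\smallskip

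Let $t\ne t'$. Whenever $\lceil nt\rceil\ne\lceil nt'\rceil$, we have
$$z_nT(s_ts_{t'})=\sum_l\sum_\theta\theta(\lceil nt\rceil)\,\theta(\lceil nt'\rceil)\,T(g_{n,l,\theta})=0.$$
So $T(s_ts_{t'})$ is supported by finitely many $z_n$, and hence $\tau(s_ts_{t'})=0$. Thus $(s_t)$ is an orthogonal family in the GNS space of $\tau$. By Bessel's inequality, for each $y\in M$ we have $\tau(ys_t)=0$ for all but countably many $t$.

The functionals $\tau(y\,\cdot)$, $y\in M$, are norm-dense in the predual of $zM^{**}$. Indeed, if $x\in zM^{**}$ is annihilated by all of them, then $\tau(x^*x)=0$ by weak$^*$ density of $M$, and so $x=0$. Hence each $\varphi_k'$ is the limit of a sequence of such functionals, and $\varphi_k'(s_t)=0$ for all but countably many $t$. Consequently, some $t$ satisfies $\varphi'_k(s_t)=0$ for all $k$, and we take $s=s_t$.
\end{proof}

\section{Products of matrix algebras}\label{sec:matrices}

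For Theorem~\ref{T:singular} we also have to consider $\ell_\infty$-sums of matrix algebras whose sizes tend to infinity. Such an algebra has corners isomorphic to $\ell_\infty$, on which a singular map may be a character. So Proposition~\ref{P:reduction} is not available, and we construct the projections directly. The first lemma is a routine application of concentration of measure.

\begin{lemma}\label{L:random}
There is a constant $C_0$ with the following property. For all integers $d\ge1$ and $0\le r\le d$ there are projections $P_1,\dots,P_d\in M_d$ such that
$$\Big\|\sum_{i\in S}\Big(P_i-\frac rd\Big)\Big\|\le C_0\sqrt{\abs S}\qquad\text{for all }S\subset\{1,\dots,d\}.$$
\end{lemma}

\begin{proof}
Let $P$ be a projection of rank $r$, and let $P_i=U_iPU_i^*$ with independent Haar unitaries $U_i$. Fix a unit vector $\xi$. The function $\eta\mapsto\langle P\eta,\eta\rangle$ is $2$-Lipschitz on the unit sphere of $\mathbb C^d$ and has mean $r/d$. By concentration on the sphere \cite[Theorem 5.1.4 and Proposition 2.5.2]{Ver}, the independent variables $X_i=\langle P_i\xi,\xi\rangle-r/d$ satisfy $\mathbb E\,e^{\lambda X_i}\le e^{K\lambda^2/d}$ for all real $\lambda$, with an absolute constant $K$. Hence, for $u>0$,
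$$\mathbb P\Big(\Big|\sum_{i\in S}X_i\Big|>u\sqrt{\abs S}\Big)\le2e^{-u^2d/(4K)}.$$
The sphere has a $\frac14$-net with at most $9^{2d}$ points. The norm of a self-adjoint matrix $A$ is at most twice the maximum of $\abs{\langle A\xi,\xi\rangle}$ over this net. There are $2^d$ sets $S$, so the conclusion fails for $C_0=2u$ with probability at most $2\cdot162^de^{-u^2d/(4K)}$. For large $u$ this is less than $1$ for all $d$.
\end{proof}

\begin{lemma}\label{L:matrix}
Let $d\ge1$, $n\ge2d^3$ and $a\in M_n$ with $0\le a\le1$. Then there are projections $p_1,\dots,p_d\in M_n$ such that
$$\Big\|\sum_{i\in S}(p_i-a)\Big\|\le(C_0+4)\sqrt{\abs S}\qquad\text{for all }S\subset\{1,\dots,d\}.$$
\end{lemma}

\begin{proof}
Choose a self-adjoint $b$ with eigenvalues in $\{0,\frac1d,\dots,1\}$ and $\norm{a-b}\le\frac1d$. Split each eigenspace of $b$ orthogonally into blocks of dimension $d$ and a remainder of dimension less than $d$. Let $f$ be the projection onto the sum of the remainders. Its rank is less than $d^2$, so there are at least $d^2$ blocks. Hence there are orthogonal projections $h_1,\dots,h_d\le 1-f$, each projecting onto a sum of $d$ blocks. In particular $f\precsim h_i$.

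Applying Lemma~\ref{L:random} in each block, we get projections $q_i\le1-f$, commuting with $h_1,\dots,h_d$, such that
$$\Big\|\sum_{i\in S}\big(q_i-b(1-f)\big)\Big\|\le C_0\sqrt{\abs S}.$$
By Lemma~\ref{L:dilation} there is a projection $w_i\le f+h_i$ with $fw_if=bf$. Define the projection $p_i=q_i(1-h_i)+w_i$, and put $x_i=w_i-(q_ih_i+bf)$. Then
$$p_i-b=\big(q_i-b(1-f)\big)+x_i.$$
We have $\norm{x_i}\le1$ and $x_i=h_ix_ih_i+h_ix_if+fx_ih_i$. The orthogonality of the $h_i$ gives $\norm{\sum_{i\in S}x_i}\le1+2\sqrt{\abs S}$. Since $\abs S\norm{a-b}\le1$, the assertion follows for every nonempty $S$.
\end{proof}

\begin{prop}\label{P:matrices}
Let $M=\bigoplus_{j\in\en}^{\ell_\infty}M_{n_j}$, where $n_j\to\infty$. Let $(\varphi_k)$ be a sequence of singular functionals on $M$, and let $a\in M$ with $0\le a\le 1$. Then there is a projection $p\in M$ with $\varphi_k(p)=\varphi_k(a)$ for all $k$.
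\end{prop}

\begin{proof}
Singular functionals vanish on each summand, and hence on the $c_0$-sum. So $\abs{\varphi_k(x)}\le\norm{\varphi_k}\limsup_j\norm{x_j}$ for $x=(x_j)\in M$, and we may assume that $n_j\ge2$ for all $j$.

Let $d_j$ be the largest integer with $2d_j^3\le n_j$. Let $p_{j,1},\dots,p_{j,d_j}$ be given by Lemma~\ref{L:matrix} for the $j$-th coordinate of $a$. For $t\in(0,1]$ consider the projection $p_t=(p_{j,\lceil d_jt\rceil})_j$. If $S\subset(0,1]$ is finite, then the indices $\lceil d_jt\rceil$, $t\in S$, are distinct for large $j$. Therefore
$$\Big|\sum_{t\in S}\varphi_k(p_t-a)\Big|\le(C_0+4)\norm{\varphi_k}\sqrt{\abs S}.$$
It follows that, for $\varepsilon>0$, each of the inequalities $\varphi_k(p_t-a)>\varepsilon$ and $\varphi_k(p_t-a)<-\varepsilon$ holds for only finitely many $t$. So $p=p_t$ works for all but countably many $t$.
\end{proof}

\section{Proof of Lyapunov's theorems for non-normal maps}\label{sec:proofs}

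All the ingredients are now available. We begin with the result announced in Section~\ref{sec:reduction}.

\begin{proof}[Proof of Theorem~\ref{T:core}]
We verify the hypothesis of Proposition~\ref{P:reduction}. Let $g$ be a projection and $c$ a positive invertible element of $gMg$. By Lemma~\ref{L:weights}, $W_c$ is rich in $gMg$ and the functionals $\varphi_k(c\cdot c)$ are singular there. The algebra $gMg$ is $\sigma$-finite and continuous. Apply Proposition~\ref{P:infinite} to its properly infinite summand and Proposition~\ref{P:II1} to its summand of type $II_1$, and add the two symmetries. We obtain a symmetry $s$ of $g$ with $csc\in W$ and $\varphi_k(csc)=0$ for all $k$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $(ii)$ holds, then the set in $(iii)$ equals $\Psi([0,e])$, which is convex. If $(iii)$ holds and $e\ne0$, then there is a projection $p\le e$ with $\Psi(p)=\frac12\Psi(e)$. So $2p-e$ is a nonzero element of $\ker\Psi\cap eMe$, and $(i)$ holds.

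Assume $(i)$. Let $(x_k^*)$ be a sequence in $X^*$ which separates the points of $X$. Write $x_k^*\circ\Psi=\psi_k+\varphi_k$, with $\psi_k$ normal and $\varphi_k$ singular. We claim that the weak$^*$-closed subspace
$$W=\{x\in M_\sa:\psi_k(x)=0\text{ for all }k\}$$
is rich. Let $\omega$ be a positive singular functional dominating all $\varphi_k$, and let $e$ be a nonzero projection. Choose a nonzero projection $f\le e$ with $\omega(f)=0$. By $(i)$ there is a nonzero $x\in(fMf)_\sa$ with $\Psi(x)=0$. By \eqref{eq:CS} we have $\varphi_k(x)=0$, and so $\psi_k(x)=0$, for all $k$. This proves the claim. Now $(ii)$ follows from Theorem~\ref{T:core}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:finite}]
Write $\Psi=(\varphi_1,\dots,\varphi_n)$. The condition in the theorem says that all $\varphi_k$ are non-atomic. If it holds, then Lemma~\ref{L:nonatomic} allows us to apply Proposition~\ref{P:finite} to the functionals $\varphi_k(c\cdot c)$. So the hypothesis of Proposition~\ref{P:reduction} is satisfied with $W=M_\sa$, and $(ii)$ follows. As before, $(ii)$ implies $(iii)$.

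Conversely, suppose that for some abelian projection $e$ and some $k$, the measure $\nu$ representing $\varphi_k$ on $eMe$ has mass $\alpha\ne0$ at a point $\xi$. Choose a clopen neighbourhood $U$ of $\xi$ with $\abs\nu(U\setminus\{\xi\})<\abs\alpha/3$, and let $f\le e$ be the corresponding projection. For every projection $p\le f$, the number $\varphi_k(p)$ is within $\abs\alpha/3$ of either $0$ or $\alpha$. Both possibilities occur, so $(iii)$ fails for $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:singular}]
Suppose that the summand of type $I_n$ is $A\otimes M_n$ with $A$ abelian and infinite-dimensional. Then $A$ has a singular character $\gamma$. The functional $\gamma\otimes\operatorname{Tr}$, extended by zero to $M$, is singular. It takes integer values on projections, and all values in $[0,n]$ on positive contractions. So $(a)$ fails.

Assume $(b)$. As in the proof of Theorem~\ref{T:main}, it suffices to consider a sequence $(\varphi_k)$ of singular functionals. The algebra $M$ is the direct sum of an algebra of type $II_1$, a finite algebra of type $I$ and a properly infinite algebra, and we can treat these separately.

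For the first summand use Theorem~\ref{T:core}, with $W$ the whole self-adjoint part. By $(b)$, the second summand is either of the form considered in Proposition~\ref{P:matrices}, or it is finite-dimensional and the $\varphi_k$ vanish on it.

In the third summand take a positive singular $\omega$ dominating all $\varphi_k$, take $h$ from Lemma~\ref{L:large null}, and put $f=1-h$. By Lemma~\ref{L:dilation} there is a projection $p$ with $fpf=faf$. Then $\varphi_k(p)=\varphi_k(a)$ by \eqref{eq:CS}.
\end{proof}

Let us return to the language of measures. A map $m$ on the projections of $M$ is a \emph{finitely additive measure} if $m(p+q)=m(p)+m(q)$ whenever $pq=0$. By the Mackey--Gleason theorem of Bunce and Wright \cite{BuWr}, if $M$ has no summand of type $I_2$, then every bounded finitely additive measure with values in a Banach space extends to a bounded linear map. Theorem~\ref{T:finite} thus yields a form of Lyapunov's theorem in which neither countable additivity nor non-atomicity has to be assumed.

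\begin{cor}
Every bounded finitely additive $\er^n$-valued measure on the projections of a continuous von Neumann algebra has convex range.\hfill$\Box$
\end{cor}

\begin{remark}\label{R:sharp}
In each of the following examples, assertion $(i)$ of Theorem~\ref{T:main} holds and assertion $(ii)$ fails.
\begin{enumerate}[$(1)$]
\item \emph{Continuity of $M$.} Let $M$ have no minimal projections, and let $e\in M$ be a nonzero abelian projection. Take $\Psi(x)=\gamma(exe)$, where $\gamma$ is a character of $eMe$.
\item \emph{The assumption on $X$.} Let $\omega$ be a singular state on $M$ with GNS triple $(\pi,H,\xi)$, and let $\Psi(x)=\pi(x)\xi$. Then $(i)$ holds by Takesaki's criterion, but $\pi(p)\xi=\frac12\xi$ holds for no projection $p$. So the theorem fails for non-separable Hilbert spaces.
\item \emph{$\sigma$-finiteness.} Assume that a measurable cardinal exists, so that some set $I$ carries a countably complete free ultrafilter $\mathcal U$. Let $R$ be the hyperfinite $II_1$ factor and $M=\ell_\infty(I,R)$. Since $R$ has the cardinality of the continuum, each $x\in M$ takes a constant value $\Psi(x)$ on a member of $\mathcal U$. The map $\Psi:M\to R$ vanishes on every summand, so $(i)$ holds. It is a unital $*$-homomorphism, so it sends no projection to $\frac12$.
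\end{enumerate}
\end{remark}

\begin{remark}
The classical theorem also asserts that the range is closed, and this part does need normality. Let $M$ be $\sigma$-finite and continuous, $\rho$ a faithful normal state and $\omega$ a singular state. By \eqref{eq:null}, the point $(0,1)$ lies in the closure of the convex set $\{(\rho(p),\omega(p)):p\text{ a projection}\}$. It does not belong to this set, since $\rho$ is faithful.
\end{remark}

\end{document}
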